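\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\G}{\mathbb{G}}
\newcommand{\QH}{\mathbb{H}}
\newcommand{\QF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
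\newcommand{\fA}{\mathfrak{A}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Qs}{\mathcal{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\tp}{\mathbin{\top}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\M}{\operatorname{M}}

\begin{document}

\title{Property (T), weak mixing and admissibility for quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Property (T) is equivalent to Property (T)$^{1,1}$ for every locally
compact quantum group, with no assumption of countability, discreteness or
unimodularity and no restriction on the scaling group. For second countable quantum
groups we obtain the same result for relative Property (T). The Connes--Weiss
characterisation by strong ergodicity is established in the same generality. Finally we
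construct a locally compact quantum group with a two-dimensional unitary representation
that is not admissible. This disproves the Admissibility Conjecture and shows that the two
definitions of weak mixing in current use are different.
\end{abstract}

\maketitle

\section*{Introduction}

Kazhdan's Property (T) asks that a unitary representation with almost invariant vectors
have a non-zero invariant vector. Bekka and Valette \cite{BV} discovered that a much weaker
demand suffices: it is enough that each such representation $U$ have a non-zero
finite-dimensional subrepresentation or, what is the same for groups, that the tensor product
of $U$ with its conjugate have a non-zero invariant vector. The latter condition is called
Property (T)$^{1,1}$. Their theorem underlies the genericity of weak mixing for groups without
Property (T) \cite{KP} and gives a short route to the theorem of Connes and Weiss on strong
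ergodicity \cite{CW}. For pairs of groups see \cite{Jol,PP,Bek}.

The first quantum version is due to Daws, Skalski and Viselter \cite[Theorem 6.3]{DSV}. They
showed that (T)$^{1,1}$ implies (T) for second countable discrete unimodular quantum groups
whose duals have irreducible representations of bounded dimension, and derived a
Connes--Weiss theorem for this class. Brannan and Kerr \cite{BK} extended both results to
second countable locally compact quantum groups with trivial scaling group. They also treated
the non-unimodular case of the characterisation by finite-dimensional subrepresentations, and
Das, Daws and Salmi \cite{DDS} treated the unimodular case. That characterisation is thus
known for all second countable quantum groups. These proofs go through Wang's theorem on
isolated points of the unitary dual, and so do not apply to pairs. Moreover, the passage from
the absence of finite-dimensional subrepresentations to the ergodicity of tensor products,
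which is needed for Property (T)$^{1,1}$ and for the Connes--Weiss theorem, is made in
\cite{DSV,BK} only for a trivial scaling group; see \cite{Vis} for the difficulties that
arise otherwise.

We remove all of these hypotheses. If an \emph{arbitrary} locally compact quantum group
fails Property (T), then it has a representation with almost invariant vectors which has no
non-zero finite-dimensional subrepresentation and whose tensor product with any representation,
on either side, is ergodic (Theorem \ref{thm:main}). In particular (T) is equivalent to
(T)$^{1,1}$. The same holds relative to any morphism $\QH\to\G$ with $\G$ second countable, and
the proof also gives a quantum version of Jolissaint's theorem on continuity constants
\cite{Jol}. In the same generality we prove a Connes--Weiss theorem (Theorem \ref{thm:CW}).
The tool is an analogue of L\'evy's concentration function for states of
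$\mathrm{C}_0^u(\hh{\G})$. A Hilbert space estimate shows that it can be made small by
averaging, and it is then made to vanish by a category argument in the spirit of
\cite{KP}. We run this argument in the state space, which is a Baire space whether or not
the algebra is separable. The resulting dichotomy (Theorem \ref{thm:dichotomy}) holds for all
morphisms. We do not know whether its reformulation in terms of representations holds for all
morphisms into a quantum group that is not second countable.

There are two definitions of weak mixing in the papers just mentioned. In \cite{BK} it means the
absence of finite-dimensional subrepresentations, and in \cite{DSV} the absence of
\emph{admissible} ones, that is, of those with invertible transpose. The Admissibility
Conjecture, implicit in the work of So{\l}tan \cite{Sol} and formulated by Daws
\cite[Conjecture 7.2]{Daws}, asserts that every finite-dimensional unitary representation is
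admissible, so that the definitions agree. It is proved in \cite{DDS} for unimodular quantum
groups. We show that it is false, already in dimension two (Theorem \ref{thm:counter}). The
quantum group in our example is the dual of an algebraic quantum group given by generators and
relations. It is akin to the objects constructed in \cite{DCT,RV,Rol}, although we use no
results of these papers.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:conc} introduces the
concentration function and contains the main estimate, which is applied to Property (T) in
Section \ref{sec:T} and to actions in Section \ref{sec:CW}. The counterexample occupies
Section \ref{sec:adm}, which is independent of Sections \ref{sec:conc}--\ref{sec:CW}.

\section{Preliminaries}\label{sec:prelim}

Locally compact quantum groups are understood in the sense of \cite{KV}, and our conventions
are those of \cite{DSV}. In particular, inner products are linear on the right, representations
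are unitary, and the antipode has the polar decomposition $S=R\circ\tau_{-i/2}$. For a
C$^*$-algebra $\sA$ we write $\St(\sA)$ for the set of states and $\Qs(\sA)$ for the set of
positive functionals of norm at most one, both with the weak$^*$ topology. As the norm is lower
semicontinuous, $\St(\sA)$ is a $G_\delta$ subset of the compact Hausdorff space $\Qs(\sA)$.
Hence it is a Baire space.

\subsection{Representations}
Put $\sA_\G:=\mathrm{C}_0^u(\hh{\G})$; this algebra is separable if $\G$ is second countable.
Representations $U$ of $\G$ on $\sH_U$ correspond to non-degenerate representations $\phi_U$ of
$\sA_\G$ \cite{Kus}, the trivial one corresponding to the counit $\epsilon$. The operators
$U(\mu):=(\mu\ot\id)(U)$, $\mu\in L^1(\G)$, are dense in $\phi_U(\sA_\G)$. We write
$\omega^U_\xi:=\la\xi,\phi_U(\cdot)\xi\ra$, and $U_\nu$ for the representation given by the GNS
construction of a state $\nu$.

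The projection onto the invariant vectors of $U$ is denoted by $p^U$, and $U$ is \emph{ergodic}
if $p^U=0$. In that case, by \cite[Lemma 2.11 and Proposition 2.13]{DSV},
\begin{equation}\label{eq:erg}
\inf\{\|U(\mu)\xi\|:\mu\in L^1(\G)\text{ a state}\}=0\qquad(\xi\in\sH_U).
\end{equation}
A net $(\xi_i)$ of unit vectors is \emph{almost invariant} if $\omega^U_{\xi_i}\to\epsilon$.
Then $U(\mu)\xi_i-\xi_i\to0$ and $(\mu\ot\id)(U^*)\xi_i-\xi_i\to0$ for every state
$\mu\in L^1(\G)$ \cite[Lemma 2.4]{DSV}.

We use the tensor product $U\tp V:=U_{12}V_{13}$, the contragredient
$U^c:=(R\ot\mathrm{t})(U)$ on $\ol{\sH_U}$, where $\mathrm{t}(x)\ol\xi:=\ol{x^*\xi}$, and the
twists $U_t:=(\tau_t\ot\id)(U)$. Set $\nu\star\nu':=(\nu'\ot\nu)\circ\hh\Delta_u$. Then
\[
\omega^{U\tp V}_{\xi\ot\eta}=\omega^U_\xi\star\omega^V_\eta,\qquad
\omega^{U^c}_{\ol\xi}=\omega^U_\xi\circ\hh R^u,\qquad
\phi_{U_t}=\phi_U\circ\hh\tau^u_{-t}.
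\]
Moreover $(U\tp V)^c\cong V^c\tp U^c$ and $(U\tp V)_t=U_t\tp V_t$, and $U^c$ and $U_t$ are
ergodic exactly when $U$ is. We call $U$ \emph{covariant} if $U_t=(1\ot u_t^*)U(1\ot u_t)$ for a
strongly continuous unitary group $(u_t)_{t\in\RR}$ on $\sH_U$. Covariance passes to direct
sums, tensor products and contragredients.

\subsection{Pairs}
By a \emph{pair} $(\G,\QH)$ we mean a morphism from $\QH$ to $\G$, for instance the inclusion of
a closed quantum subgroup. It is described by a non-degenerate $*$-homomorphism
$\hh\pi:\sA_\QH\to\M(\sA_\G)$ intertwining the coproducts, and hence the counits, unitary
antipodes and scaling groups \cite{Kus,MRW}. The \emph{restriction} $U|_\QH$ is the representation
corresponding to $\phi_U\circ\hh\pi$. Restriction commutes with all the operations above. The map
$\nu\mapsto\nu|_\QH:=\nu\circ\hh\pi$ from $\St(\sA_\G)$ to $\St(\sA_\QH)$ preserves $\star$. It is
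continuous, since states converging to a state converge pointwise on the multiplier algebra.

The pair has \emph{Property (T)} if $U|_\QH$ is non-ergodic whenever $U$ is a representation of
$\G$ with almost invariant vectors. For $r,s\in\NN$ it has \emph{Property (T)$^{r,s}$} if
$(U^{\tp r}\tp(U^c)^{\tp s})|_\QH$ is non-ergodic for every such $U$. For the identity morphism
these are the properties of $\G$ defined in \cite[Section 4]{DSV}.

\subsection{Weak mixing}\label{sub:wm}
A finite-dimensional representation $X=(X_{\alpha\beta})$ is \emph{admissible} if the matrix
$(X_{\beta\alpha})$ is invertible. In that case its coefficients generate a compact quantum group
\cite{Wor,Sol}. Consequently $(X_{\alpha\beta}^*)$ is similar to a unitary representation $Y$, and
$X\tp Y$ is not ergodic. By \cite[Proposition 3.2]{DDS}, $X$ is admissible if and only if the span
of its coefficients is invariant under the scaling group.

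\begin{defn}
A representation $U$ is \emph{stably ergodic} if $U\tp V$ and $V\tp U$ are ergodic for every
representation $V$. It is \emph{completely weakly mixing} if in addition it has no non-zero
finite-dimensional subrepresentation.
\end{defn}

Stable ergodicity passes to direct sums, contragredients and tensor powers. Complete weak mixing
implies weak mixing in the sense of both \cite{DSV} and \cite{BK}.

\begin{lem}\label{lem:cov}
A covariant stably ergodic representation is completely weakly mixing.
\end{lem}

\begin{proof}
Let $U$ be such a representation, and let $\xi$ be a unit vector in a finite-dimensional
irreducible subrepresentation $X$. Then $u_t\xi$ lies in a subrepresentation equivalent to $X_t$.
For small $t$ we have $\la\xi,u_t\xi\ra\neq0$, so $X_t\cong X$. This then holds for all $t$.
Hence $X$ is admissible, and $X\tp Y$ is non-ergodic for some $Y$, a contradiction.
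\end{proof}

\section{A concentration function}\label{sec:conc}

In this section we attach to a positive functional a number which, for an abelian group, is the
size of the largest atom of the corresponding measure on the dual group. We then show that averaging
an almost invariant net in an ergodic representation makes this number small.

Fix a locally compact quantum group $\QH$ and put $\sB:=\sA_\QH$. Let $p\in\sB^{**}$ be the central
support of $\epsilon$, so that the normal extension of $\phi_U$ sends $p$ to $p^U$. Choose an
increasing approximate unit $(a_\lambda)$ of $\ker\epsilon$ and $b\in\sB_+$ with $\epsilon(b)=1$.
The elements $b_\lambda:=b(1-a_\lambda)b$ of $\sB_+$ decrease to $bpb=p$. Thus
\begin{equation}\label{eq:p}
\nu(p)=\inf_\lambda\nu(b_\lambda)\qquad(\nu\in\sB^*_+).
\end{equation}

\begin{defn}
The \emph{concentration} of $\nu\in\sB^*_+$ is
$\kappa(\nu):=\sup\{(\nu\star\omega)(p):\omega\in\Qs(\sB)\}$.
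\end{defn}

Equivalently, $\kappa(\omega^U_\xi)$ is the supremum of $\|p^{U\tp V}(\xi\ot\eta)\|^2$ over all
representations $V$ and all $\eta\in\sH_V$ with $\|\eta\|\leq1$.

If $v$ is invariant under $U\tp V$, then $V_{13}(\zeta\ot v)=U_{12}^*(\zeta\ot v)$ for all
$\zeta\in L^2(\QH)$. Slicing and taking adjoints, we get
\begin{equation}\label{eq:swap}
p^{U\tp V}\bigl(U(\mu)\ot1\bigr)=p^{U\tp V}\bigl(1\ot(\mu\ot\id)(V^*)\bigr)
\qquad(\mu\in L^1(\QH)).
\end{equation}

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item The map $\star:\St(\sB)\times\Qs(\sB)\to\Qs(\sB)$ is jointly continuous.
\item The function $\kappa$ is subadditive and positively homogeneous,
$\nu(p)\leq\kappa(\nu)\leq\|\nu\|$, and $\kappa(\nu\star\nu')\leq\kappa(\nu)$ for
$\nu'\in\St(\sB)$.
\item The function $\kappa$ is upper semicontinuous on $\St(\sB)$.
\item For every representation $U$, the set $N(U):=\{\xi:\kappa(\omega_\xi^U)=0\}$ is a closed
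subspace invariant under $\phi_U(\sB)$. It equals $\sH_U$ if and only if $U\tp V$ is ergodic for
all $V$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $(\nu_i,\omega_i)\to(\nu,\omega)$, $x\in\sB$, and $a\in\sB$ with $0\leq a\leq1$. The
element $(1\ot a)\hh\Delta_u(x)$ belongs to $\sB\ot\sB$, on which
$\omega_i\ot\nu_i\to\omega\ot\nu$ pointwise. By the Cauchy--Schwarz inequality,
\[
\bigl|(\omega_i\ot\nu_i)\bigl((1\ot(1-a))\hh\Delta_u(x)\bigr)\bigr|\leq(1-\nu_i(a))^{1/2}\|x\|,
\]
and likewise for $\omega\ot\nu$. It remains to take $\nu(a)$ close to $1$.

(b) This follows from the definition and the associativity of $\star$.

(c) By (a) and \eqref{eq:p}, the function $(\nu,\omega)\mapsto(\nu\star\omega)(p)$ is upper
semicontinuous. Taking the supremum over the compact set $\Qs(\sB)$ preserves this property.

(d) A vector $\xi$ lies in $N(U)$ exactly when $p^{U\tp V}(\xi\ot\eta)=0$ for all $V$ and
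$\eta$. Invariance follows from \eqref{eq:swap}, and the rest is clear.
\end{proof}

The next lemma is the key step. Its bound depends neither on $k$ nor on $V$.

\begin{lem}\label{lem:key}
Let $U$ be an ergodic representation of $\QH$, and let $(\xi_i)$ be a net in the unit ball of
$\sH_U$ such that $U(\mu)\xi_i-\xi_i\to0$ for every state $\mu\in L^1(\QH)$. For every $k\in\NN$
and every index $i_0$ there are $i_1,\dots,i_k\geq i_0$ such that
\[
\sum_{j=1}^k\|p^{U\tp V}(\xi_{i_j}\ot\eta)\|^2\leq9
\]
for all representations $V$ and all $\eta\in\sH_V$ with $\|\eta\|\leq1$. In other words,
$\kappa\bigl(\frac1k\sum_j\omega^U_{\xi_{i_j}}\bigr)\leq9/k$.
\end{lem}

\begin{proof}
Put $\delta:=1/(2\sqrt k)$. We choose recursively vectors $\zeta_j=\xi_{i_j}$ and states
$\mu_j\in L^1(\QH)$, writing
\[
a_j:=\tfrac12(1+U(\mu_j)),\qquad c_0:=1,\qquad c_j:=a_1\cdots a_j.
\]
Given $\mu_1,\dots,\mu_{j-1}$, pick $i_j\geq i_0$ with $\|c_{j-1}\zeta_j-\zeta_j\|\leq\delta$.
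Then use \eqref{eq:erg} to pick $\mu_j$ with $\|U(\mu_j)\zeta_j\|\leq\delta$. Since
$2(c_{j-1}-c_j)=c_{j-1}(1-U(\mu_j))$, we have
\begin{equation}\label{eq:approx}
\|2(c_{j-1}-c_j)\zeta_j-\zeta_j\|\leq2\delta.
\end{equation}

Now fix $V$ and $\eta$, and write $P:=p^{U\tp V}$. Define $\eta_0:=\eta$ and
$\eta_j:=\frac12(1+T_j)\eta_{j-1}$, where $T_j$ is the contraction $(\mu_j\ot\id)(V^*)$. Repeated
use of \eqref{eq:swap} gives $P(\xi\ot\eta_j)=P(c_j\xi\ot\eta)$ for all $\xi\in\sH_U$. Together
with \eqref{eq:approx} this yields
\[
\|P(\zeta_j\ot\eta)\|\leq2\|P(\zeta_j\ot(\eta_{j-1}-\eta_j))\|+2\delta
\leq2\|\eta_{j-1}-\eta_j\|+2\delta .
\]
By the parallelogram law,
\[
\|\eta_j\|^2+\|\eta_{j-1}-\eta_j\|^2=\tfrac12\bigl(\|\eta_{j-1}\|^2+\|T_j\eta_{j-1}\|^2\bigr)
\leq\|\eta_{j-1}\|^2,
\]
so $\sum_j\|\eta_{j-1}-\eta_j\|^2\leq1$. Therefore
$\bigl(\sum_j\|P(\zeta_j\ot\eta)\|^2\bigr)^{1/2}\leq2+2\delta\sqrt k=3$.
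\end{proof}

\section{Implication (T)$^{1,1}\Longrightarrow$(T) for quantum groups and their pairs}
\label{sec:T}

We first prove a dichotomy for states, valid for every pair $(\G,\QH)$, and then translate it
into the language of representations. Throughout, $\sA:=\sA_\G$, while $p$ and $\kappa$ refer
to $\QH$.

\begin{thm}\label{thm:dichotomy}
For every pair $(\G,\QH)$ exactly one of the following holds:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $\|\nu_i|_\QH-\epsilon\|\to0$ for every net $(\nu_i)$ in $\St(\sA)$ converging to
$\epsilon$;
\item the set $\mathcal{C}:=\{\nu\in\St(\sA):\kappa(\nu|_\QH)=0\}$ is a dense $G_\delta$ in
$\St(\sA)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $c$ be the lower limit of $\nu|_\QH(p)$ as $\nu\to\epsilon$ in $\St(\sA)$. Since
$\|\nu|_\QH-\epsilon\|=2(1-\nu|_\QH(p))$, condition (I) says that $c=1$. Condition (II) forces
$c=0$. We assume that $c<1$ and prove (II).

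Take a net $\nu_i\to\epsilon$ with $\nu_i|_\QH(p)\to c$. Let $U$ be the restriction to $\QH$ of
$\bigoplus_iU_{\nu_i}$, let $\xi_i$ be the cyclic vector of the $i$th summand, and put
$\xi_i':=(1-p^U)\xi_i$. Then
\[
\nu_i|_\QH=\nu_i|_\QH(p)\,\epsilon+\omega^U_{\xi_i'},
\]
and Lemma \ref{lem:key} applies to the net $(\xi_i')$ in the ergodic part of $U$. Hence, for every
convex neighbourhood $O$ of $\epsilon$ and every $k\in\NN$, some average $\nu=\nu_{O,k}$ of $k$
terms of $(\nu_i)$ satisfies
\begin{equation}\label{eq:avg}
\nu\in O,\qquad\nu|_\QH=t\epsilon+\nu',\qquad t=\nu|_\QH(p)\leq c+1/k,\qquad
\kappa(\nu')\leq9/k,
\end{equation}
with $\nu'$ positive. It follows that
\[
(\nu\star\nu)|_\QH(p)=t^2+(\nu'\star\nu|_\QH)(p)\leq(c+1/k)^2+9/k.
\]
As $O$ shrinks and $k\to\infty$, we have $\nu\star\nu\to\epsilon$ by Lemma \ref{lem:basic}(a).
So $c\leq c^2$, that is, $c=0$. Now \eqref{eq:avg} gives $\kappa(\nu_{O,k}|_\QH)\leq10/k$.

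For any $\theta\in\St(\sA)$, the states $\nu_{O,k}\star\theta$ converge to $\theta$, and by Lemma
\ref{lem:basic}(b) their restrictions have concentration at most $10/k$. Thus each of the sets
$\{\nu:\kappa(\nu|_\QH)<1/n\}$ is dense. These sets are open by Lemma \ref{lem:basic}(c), and
Baire's theorem gives (II).
\end{proof}

To pass from a cyclic vector to the whole GNS space we use the following hypothesis.
\begin{equation}\tag{$*$}\label{eq:star}
\text{Either $\QH=\G$ and the morphism is the identity, or $\G$ is second countable.}
\end{equation}
The next corollary is a counterpart of the Kerr--Pichot theorem \cite{KP} for state spaces.

\begin{cor}\label{cor:generic}
If \eqref{eq:star} holds and \textup{(I)} fails, then the states $\nu$ for which $U_\nu|_\QH$ is
stably ergodic form a dense $G_\delta$ in $\St(\sA)$.
\end{cor}

\begin{proof}
Let $\mathcal{C}'$ be the set of states $\nu$ such that $N(U_\nu|_\QH)$ is the whole GNS space. If
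$\QH=\G$, then $\mathcal{C}'=\mathcal{C}$ by Lemma \ref{lem:basic}(d). If $\sA$ is separable, let
$(w_n)$ be a dense sequence in the unitary group of its unitisation. The images of the cyclic vector
under the $w_n$ are total, so $\nu\in\mathcal{C}'$ if and only if
$\nu(w_n^*\cdot w_n)\in\mathcal{C}$ for all $n$. Each map $\nu\mapsto\nu(w_n^*\cdot w_n)$ is a
homeomorphism of $\St(\sA)$. In both cases, therefore, $\mathcal{C}'$ is a dense $G_\delta$.

Finally, $U_{\nu\circ\hh R^u}\cong U_\nu^c$, so $U_\nu|_\QH$ is stably ergodic if and only if both
$\nu$ and $\nu\circ\hh R^u$ lie in $\mathcal{C}'$. The map $\nu\mapsto\nu\circ\hh R^u$ is again a
homeomorphism.
\end{proof}

Stable ergodicity does not by itself rule out non-admissible finite-dimensional
subrepresentations. We dispose of them by averaging over the scaling group. For a representation $U$
of $\G$, define $\wt U$ on $L^2(\RR;\sH_U)$ by
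\[
(\phi_{\wt U}(a)f)(t):=\phi_{U_t}(a)f(t)\qquad(a\in\sA).
\]
It is covariant with respect to the translations $(u_sf)(t):=f(t-s)$.

\begin{lem}\label{lem:smear}
If $(\xi_i)$ is almost invariant under $U$ and $g\in L^2(\RR)$ is a unit vector, then
$(g\ot\xi_i)$ is almost invariant under $\wt U$. If $U|_\QH$ is stably ergodic, then
$\wt U|_\QH$ is completely weakly mixing.
\end{lem}

\begin{proof}
For $a\in\sA$ we have
$\omega^{\wt U}_{g\ot\xi_i}(a)=\int|g(t)|^2\,\omega^U_{\xi_i}(\hh\tau^u_{-t}(a))\,dt$. This tends
to $\epsilon(a)$, because $\epsilon$ is invariant under $\hh\tau^u$ and
$\omega^U_{\xi_i}\to\epsilon$ uniformly on norm compact sets.

Let $V$ be a representation of $\QH$. Each $Y^t:=U_t|_\QH\tp V=(U|_\QH\tp V_{-t})_t$ is ergodic.
For $g\in\mathrm{C}_c(\RR)$ and $\zeta\in\sH_U\ot\sH_V$, formula \eqref{eq:p} gives
\[
\|p^{\wt U|_\QH\tp V}(g\ot\zeta)\|^2
=\inf_\lambda\int|g(t)|^2\,\omega^{Y^t}_\zeta(b_\lambda)\,dt .
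\]
The integrands are continuous, vanish off the support of $g$, and decrease pointwise to $0$. By
Dini's theorem the infimum is $0$. So $\wt U|_\QH\tp V$ is ergodic, and similarly so is
$V\tp\wt U|_\QH$. Now apply Lemma \ref{lem:cov}.
\end{proof}

We can now prove the main theorem. Note that for $\QH=\G$ it has no hypothesis at all.

\begin{thm}\label{thm:main}
Let $(\G,\QH)$ be a pair satisfying \eqref{eq:star}, and let $r,s\in\NN$. The following are
equivalent:
\begin{enumerate}
\item $(\G,\QH)$ has Property (T);
\item $(\G,\QH)$ has Property (T)$^{r,s}$;
\item for every representation $U$ of $\G$ with almost invariant vectors, $U|_\QH$ has a non-zero
finite-dimensional subrepresentation;
\item there is no representation $U$ of $\G$ with almost invariant vectors such that $U|_\QH$ is
completely weakly mixing;
\item if states $\nu_i$ of $\mathrm{C}_0^u(\hh\G)$ converge weak$^*$ to the counit, then
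$\nu_i|_\QH$ converges in norm to the counit.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b) and (c), and each of these implies (d).

(e)$\Longrightarrow$(a): if $(\xi_i)$ is almost invariant under $U$, then
$\|p^{U|_\QH}\xi_i\|^2=\omega^U_{\xi_i}|_\QH(p)\to1$.

(d)$\Longrightarrow$(e): suppose that (e) fails. By Corollary \ref{cor:generic} there is a net
$\nu_i\to\epsilon$ such that every $U_{\nu_i}|_\QH$ is stably ergodic. Then
$U:=\bigoplus_iU_{\nu_i}$ has almost invariant vectors and $U|_\QH$ is stably ergodic. By Lemma
\ref{lem:smear}, the representation $\wt U$ violates (d).
\end{proof}

\begin{rem}
For $\QH=\G$, the equivalence of (a) and (e) is \cite[Theorem 5.1]{DSV}. If moreover $\G$ is second
countable, the equivalence of (a) and (c) is the result of \cite{BK,DDS} recalled in the
Introduction. Our proof uses neither result.
\end{rem}

\begin{rem}
The spectral gap theorem \cite[Theorem 7.6]{DSV} now holds for every discrete quantum group.
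Indeed, its proof uses second countability, unimodularity and lowness only to obtain, when
Property (T) fails, a representation $V$ with almost invariant vectors such that $V^c\tp V$ is
ergodic.
\end{rem}

\section{The Connes--Weiss theorem}\label{sec:CW}

Here we characterise Property (T) by means of state-preserving actions. We follow the scheme of
\cite[Theorem 8.3]{DSV} and \cite[Theorem 5.1]{BK}. The new point is that the covariance obtained
in Section \ref{sec:T} supplies the unbounded involution that is required when the scaling group is
non-trivial.

Let $\alpha$ be an action of $\G$ on a von Neumann algebra $N$ that preserves a faithful normal state
$\theta$, with GNS vector $\Omega$. Let $U^\alpha$ be the restriction of its unitary implementation
to $L^2(N,\theta)\ominus\CC\Omega$. We call $\alpha$ \emph{ergodic}, or \emph{completely weakly
mixing}, \emph{on $\QH$} if $U^\alpha|_\QH$ has that property. A bounded net $(x_i)$ in $N$ is
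\emph{asymptotically invariant} if $(\mu\ot\id)\alpha(x_i)-x_i\to0$ strongly for every state
$\mu\in L^1(\G)$. The action is \emph{strongly ergodic} if $x_i-\theta(x_i)1\to0$ strongly for
every such net. If it is not, then $U^\alpha$ has almost invariant vectors
\cite[after Definition 3.7]{DSV}.

Let $T=JQ^{1/2}$ be the polar decomposition of a closed, densely defined, anti-linear involution on
a Hilbert space $\sK$. The \emph{free Araki--Woods algebra} $\Gamma(T)$ of Shlyakhtenko \cite{Shl}
is generated on the full Fock space over $\sK$ by the operators
$s(\zeta):=\ell(\zeta)+\ell(T\zeta)^*$, $\zeta\in D(T)$, where $\ell$ denotes left creation. The
vacuum $\Omega$ is cyclic and separating, and defines the \emph{free quasi-free state}. The algebra
is a factor if $\dim\sK\geq2$. We use the following result of Vaes \cite[Proposition 3.1]{Vaes}; see
also \cite[Section 8]{DSV}. If a representation $Y$ of $\G$ on $\sK$ satisfies
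\begin{equation}\label{eq:vaes}
(\mu\ot\id)(Y^*)\,T\subseteq T\,(\ol\mu\ot\id)(Y^*)\qquad(\mu\in L^1(\G)),
\end{equation}
then $\mathcal{F}(Y):=1\oplus\bigoplus_{n\geq1}Y_{1,n+1}\cdots Y_{13}Y_{12}$ is the unitary
implementation of an action $\alpha(x):=\mathcal{F}(Y)^*(1\ot x)\mathcal{F}(Y)$ on $\Gamma(T)$
that preserves the free quasi-free state.

\begin{lem}\label{lem:invol}
Let $X$ be a representation of $\G$ that is covariant with respect to $(u_t)$. On
$\sK:=\sH_X\oplus\ol{\sH_X}$ put $J(\xi,\ol\eta):=(\eta,\ol\xi)$ and $Q^{it}:=u_t\oplus\ol{u_t}$.
Then $T:=JQ^{1/2}$ is an involution, and $Y:=X\oplus X^c$ satisfies \eqref{eq:vaes}.
\end{lem}

\begin{proof}
We have $JQJ=Q^{-1}$, so $T=T^{-1}$ and $T^*=JQ^{-1/2}$. Write
$Y_{\xi,\eta}:=(\id\ot\omega_{\xi,\eta})(Y)$, where $\omega_{\xi,\eta}:=\la\xi,\cdot\,\eta\ra$. By
construction, $R(Y_{\xi,\eta})=Y_{J\eta,J\xi}$ and
$\tau_t(Y_{\xi,\eta})=Y_{Q^{it}\xi,Q^{it}\eta}$. Hence for $\xi\in D(T^*)$ and $\eta\in D(T)$,
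\[
(Y^*)_{\xi,\eta}=S(Y_{\xi,\eta})=R\bigl(Y_{Q^{-1/2}\xi,\,Q^{1/2}\eta}\bigr)=Y_{T\eta,\,T^*\xi}.
\]
Taking $\eta=T\zeta$ and applying $\mu$, we obtain
\[
\la\xi,(\mu\ot\id)(Y^*)T\zeta\ra=\la(\ol\mu\ot\id)(Y^*)\zeta,T^*\xi\ra
\qquad(\xi\in D(T^*),\ \zeta\in D(T)).
\]
Since $T$ is closed, this is \eqref{eq:vaes}.
\end{proof}

\begin{thm}\label{thm:CW}
For a pair $(\G,\QH)$ satisfying \eqref{eq:star}, the following are equivalent:
\begin{enumerate}
\item $(\G,\QH)$ has Property (T);
\item every action of $\G$ that preserves a faithful normal state and is ergodic on $\QH$ is
strongly ergodic;
\item every action of $\G$ on a free Araki--Woods factor that preserves the free quasi-free state
and is completely weakly mixing on $\QH$ is strongly ergodic.
\end{enumerate}
If $\G$ is second countable, then in \textup{(c)} it suffices to consider a single factor, the one
associated with the countably infinite multiple of the regular representation of $\RR$.
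\end{thm}

\begin{proof}
For (a)$\Longrightarrow$(b), apply Property (T) to $U^\alpha$. The implication
(b)$\Longrightarrow$(c) is trivial.

Suppose that (a) fails. As in the proof of Theorem \ref{thm:main}, there is a representation $U$
with an almost invariant net $(\xi_i)$ such that $U|_\QH$ is stably ergodic. Apply Lemma
\ref{lem:invol} to $X:=\wt U$, and let $\alpha$ be the resulting action on $\Gamma(T)$. The
representation $U^\alpha\cong\bigoplus_{n\geq1}Y^{\tp n}$ is covariant, and its restriction to
$\QH$ is stably ergodic by Lemma \ref{lem:smear}. By Lemma \ref{lem:cov}, $\alpha$ is completely
weakly mixing on $\QH$.

Choose a unit vector $g\in L^2(\RR)$ whose Fourier transform has compact support, and put
$\zeta_i:=(g\ot\xi_i,0)\in\sK$. Then $\zeta_i\in D(T)$ and $\|T\zeta_i\|$ does not depend on $i$,
so the net $x_i:=s(\zeta_i)$ is bounded. For every state $\mu\in L^1(\G)$,
\[
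\bigl((\mu\ot\id)\alpha(x_i)-x_i\bigr)\Omega=(\mu\ot\id)(Y^*)\zeta_i-\zeta_i\longrightarrow0
\]
by Lemma \ref{lem:smear}. As $\Omega$ is separating, $(x_i)$ is asymptotically invariant. However,
$x_i\Omega=\zeta_i$ is a unit vector orthogonal to $\Omega$. So $\alpha$ is not strongly ergodic,
and (c) fails.

If $\G$ is second countable, we may take $\sH_U$ separable and infinite-dimensional. The restriction
of $(Q^{it})$ to the real Hilbert space $\{\zeta:J\zeta=\zeta\}$ is then the countably infinite
multiple of the regular representation of $\RR$.
\end{proof}

\section{A non-admissible representation}\label{sec:adm}

In this last section we disprove the Admissibility Conjecture. We first write down a unitary matrix
whose entrywise adjoint becomes unitary only after a non-trivial rescaling. We then show that the
universal algebra generated by the entries of such matrices is an algebraic quantum group. The
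example is its dual.

\subsection{Connections}
Let $K:=\mathrm{SU}(2)$, and let $\pi_n$ be its irreducible representation on $\CC^n$, $n\geq1$.
On $\sX:=L^2(K;\CC^2)$ consider the commuting representations
\[
(l(g)\xi)(k):=\pi_2(g)\xi(g^{-1}k),\qquad(r(g)\xi)(k):=\xi(kg).
\]
By the Peter--Weyl theorem and the Clebsch--Gordan rule, $\sX=\bigoplus_{|a-b|=1}\sX_{ab}$, where
$K\times K$ acts on $\sX_{ab}$ by $\pi_a\boxtimes\pi_b$. Fix $q\in(0,1)$ and put
\[
[n]:=\frac{q^{-n}-q^n}{q^{-1}-q},\qquad\rho_n:=\frac{[n]}{n}.
\]
Let $F$ be the bounded invertible operator acting on $\sX_{ab}$ as the scalar $\rho_b/\rho_a$. Choose
an orthonormal basis of $\sX$ adapted to this decomposition, and let $F_j$ be the eigenvalue of $F$
on the $j$th basis vector. Operators on $\sX\ot\sP$ will be viewed as matrices with entries in
$\cB(\sP)$.

\begin{defn}
A \emph{connection} on a Hilbert space $\sP$ consists of a unitary representation $\pi$ of $K$ on
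$\sP$ and a unitary $V=(v_{jk})$ on $\sX\ot\sP$ such that
\begin{equation}\label{eq:C1}
V(l(g)\ot1)=(l(g)\ot\pi(g))V,\qquad V(r(g)\ot\pi(g))=(r(g)\ot1)V\qquad(g\in K),
\end{equation}
and such that the matrix $\wt V$ with entries $\wt v_{jk}:=(F_j/F_k)^{1/2}v_{jk}^*$ is a unitary
on $\ol\sX\ot\sP$.
\end{defn}

Taking adjoints of the entries in \eqref{eq:C1} shows that
\begin{equation}\label{eq:C2}
\wt V(\ol l(g)\ot\pi(g))=(\ol l(g)\ot1)\wt V,\qquad
\wt V(\ol r(g)\ot1)=(\ol r(g)\ot\pi(g))\wt V,
\end{equation}
and the same holds for the matrix $\ol V:=(v_{jk}^*)$ in place of $\wt V$.

The connection in the next proposition is made of the $6j$-symbols of $\mathrm{SU}_q(2)$, which are
familiar from subfactor theory. We need none of their theory.

\begin{prop}\label{prop:conn}
There is a connection $(\pi_2,V)$ on $\sP=\CC^2$ such that $V$ does not commute with $F\ot1$.
\end{prop}

\begin{proof}
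Let $V^0$ be the operator on $\sX\ot\sP=L^2(K;\CC^2\ot\sP)$ of pointwise multiplication by
$1\ot\pi_2(k)$. It is unitary and satisfies \eqref{eq:C1}. Its first leg lies in a commutative
algebra, on which transposition is a $*$-homomorphism, so $\ol{V^0}$ is unitary as well.

Consider the block of $V^0$ from $\sX_{ab}\ot\sP$ to $\sX_{cd}\ot\sP$. By \eqref{eq:C1} and
Schur's lemma it vanishes unless $|a-c|=|b-d|=1$. In that case it is a scalar $w^{ad}_{cb}$ times a
fixed intertwining unitary between the unique copies of $\pi_a\boxtimes\pi_d$ in the two spaces.
Unitarity of $V^0$ means that each matrix $w^{ad}=(w^{ad}_{cb})_{c,b}$ is unitary, where $b$ and
$c$ run over the common neighbours of $a$ and $d$ in $\NN$. This matrix is $2\times2$ if
$a=d\geq2$, and $1\times1$ otherwise. In the same way, by \eqref{eq:C2}, the corresponding block of
$\ol{V^0}$ is a scalar $z^{cb}_{da}$ times a unitary between copies of $\pi_c\boxtimes\pi_b$, and
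each matrix $z^{cb}$ is unitary. The two blocks have the same Hilbert--Schmidt norm, so
\[
ad\,|w^{ad}_{cb}|^2=bc\,|z^{cb}_{da}|^2 .
\]
We always have $a=d$ or $b=c$. The last equation and unitarity determine the middle two columns of
the following table, and the last two columns define numbers $t$ and $\wt t$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 & |w^{ad}_{cb}|^2 & |z^{cb}_{da}|^2 & t & \wt t\\ \hline
a=d,\ b\neq c & 1-a^{-2} & 1 & (\rho_b\rho_c)^{1/2}/\rho_a & 1\\
a\neq d,\ b=c & 1 & 1-b^{-2} & 1 & (\rho_a\rho_d)^{1/2}/\rho_b\\
a=d,\ b=c & a^{-2} & b^{-2} & 1/\rho_a & 1/\rho_b
\end{array}
\]

Define $V$ by multiplying each block of $V^0$ by the corresponding $t$. It still satisfies
\eqref{eq:C1}. The $1\times1$ matrices $w^{ad}$ are unchanged, since $\rho_1=1$. In a $2\times2$
matrix $w^{aa}$ the phases are unchanged, while by the identity $[a-1][a+1]=[a]^2-1$ the squared
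moduli become $[a]^{-2}$ on the diagonal and $1-[a]^{-2}$ off it. So the matrix remains unitary, and
$V$ is unitary.

The blocks of $\wt V$ are those of $\ol{V^0}$ multiplied by
$t\,(\rho_a\rho_d/\rho_b\rho_c)^{1/2}$, which in all three cases equals $\wt t$. The same argument,
applied to the matrices $z^{cb}$, shows that $\wt V$ is unitary.

Finally, the block of $V$ from $\sX_{12}\ot\sP$ to $\sX_{21}\ot\sP$ is non-zero, whereas $F$ takes
the distinct values $\rho_2$ and $\rho_2^{-1}$ on $\sX_{12}$ and $\sX_{21}$.
\end{proof}

\subsection{The universal algebra}
Let $\cD$ be the algebraic direct sum of the algebras $\cB(\CC^n)$, $n\geq1$, with minimal central
projections $e_n$. Unitary representations of $K$ are the same as non-degenerate $*$-representations
of $\cD$. Their tensor product makes $\cD$ a multiplier Hopf $*$-algebra, the dual of $K$, with
positive invariant functional $\varphi_\cD(x):=\sum_nn\operatorname{Tr}(xe_n)$.

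The pair $(1,1)$ is a connection on $\CC$, and two connections have the tensor product
$(\pi\ot\pi',V_{12}V'_{13})$. From now on let $(\pi,V)$ denote the direct sum of a set of
representatives of all connections on separable Hilbert spaces, acting on a space $\sP_u$. Tensor
powers of the connection of Proposition \ref{prop:conn} contain every $\pi_n$, so $\pi$ is faithful on
$\cD$, and we identify $\cD$ with its image. Let $\cA$ be the $*$-algebra generated by $\cD$ and the
entries $v_{jk}$, and let $\fA$ be its norm closure. Every connection is a direct sum of separable
ones, and so defines a representation of $\fA$. In particular, the trivial connection gives a
character $\epsilon$, and the tensor square of $(\pi,V)$ gives a coassociative $*$-homomorphism
$\Delta$. It extends the coproduct of $\cD$ and satisfies
\[
\Delta(v_{jk})=\sum_mv_{jm}\ot v_{mk},\qquad\Delta(\wt v_{jk})=\sum_m\wt v_{jm}\ot\wt v_{mk}.
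\]

\begin{lem}\label{lem:hopf}
The algebra $\cA$ has local units in $\cD$, and $(\cA,\Delta)$ is a multiplier Hopf $*$-algebra. Its
antipode satisfies $S^{-1}(v_{jk})=(F_k/F_j)v_{kj}^*$.
\end{lem}

\begin{proof}
Let the $j$th and $k$th basis vectors lie in $\sX_{cd}$ and $\sX_{ab}$, respectively. By
\eqref{eq:C1}, $e_nv_{jk}\neq0$ forces $\pi_a\subseteq\pi_c\ot\pi_n$, and $v_{jk}e_n\neq0$ forces
$\pi_d\subseteq\pi_b\ot\pi_n$. Hence, if two of the indices $n,j,k$ are fixed, then $e_nv_{jk}$ and
$v_{jk}e_n$ vanish for all but finitely many values of the third. This gives the local units. It also
shows that $\Delta(x)$, multiplied on either side by $1\ot y$ or $y\ot1$, lies in the algebraic tensor
product $\cA\odot\cA$ for all $x,y\in\cA$.

By \eqref{eq:C2}, the conjugate of $\pi$ and the transpose of the operator $\wt V$ form a connection
on $\ol{\sP_u}$. This yields an involutive $*$-anti-automorphism $R$ of $\cA$ which extends the
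antipode of $\cD$ and satisfies $R(v_{jk})=\wt v_{kj}$. The connections
$(\pi,(F^{it}\ot1)V(F^{-it}\ot1))$ yield automorphisms $\vartheta_t$ which fix $\cD$ and multiply
$v_{jk}$ by $(F_j/F_k)^{it}$. As $\cA$ is spanned by joint eigenvectors of the $\vartheta_t$, the
automorphism $\vartheta_{-i/2}$ of $\cA$ is well defined. The anti-automorphism
$S:=R\circ\vartheta_{-i/2}$ satisfies
\[
S(v_{jk})=v_{kj}^*,\qquad S(\wt v_{jk})=\wt v_{kj}^{\,*},
\]
which gives the formula for $S^{-1}$. The counit and antipode identities hold on $\cD$, and they hold
on the $v_{jk}$ and $\wt v_{jk}$ because $V$ and $\wt V$ are unitary. They pass to products, and so
hold on $\cA$. As usual, they provide inverses for the maps $x\ot y\mapsto\Delta(x)(1\ot y)$ and
$x\ot y\mapsto(x\ot1)\Delta(y)$.
\end{proof}

The invariant functional is obtained by adapting the averaging proof of the existence of the Haar
state on a compact quantum group \cite{VD95}.

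\begin{lem}\label{lem:haar}
There is a non-zero positive functional $\varphi$ on $\cA$ such that
$(\id\ot\varphi)((y\ot1)\Delta(x))=\varphi(x)y$ for all $x,y\in\cA$.
\end{lem}

\begin{proof}
By a corepresentation we mean a unitary $u\in\M(\mathcal{K}(\sY)\ot\fA)$ with
$(\id\ot\Delta)(u)=u_{12}u_{13}$. Its coefficients are the elements
$u_{\xi,\eta}:=(\omega_{\xi,\eta}\ot\id)(u)$. By the finiteness established in the previous proof,
$V$ and $\wt V$ are corepresentations. So is the function $k\mapsto\pi(k)$, acting on
$L^2(K)\ot\sP_u$, and every element of $\cD$ is a sum of its coefficients. If $u$ and $u'$ are
corepresentations, so is $u_{13}u'_{23}$. Thus $\cA$ is spanned by coefficients of
corepresentations that lie in $\cA$.

Choose a faithful state $\omega$ of the separable unital C$^*$-algebra $e_1\fA e_1$, and extend it to
$\fA$ by compression. Since $\Delta(e_1)(1\ot e_1)=e_1\ot e_1$, its convolution powers
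$\omega^{*n}$ are states with $\omega^{*n}(e_1)=1$. For a corepresentation $u$ we have
$(\id\ot\omega^{*n})(u)=C^n$, where $C:=(\id\ot\omega)(u)$ is a contraction. By the mean ergodic
theorem, the Ces\`aro means of the $\omega^{*n}$ converge weak$^*$ to a state $h$ with $h(e_1)=1$,
and $(\id\ot h)(u)$ is the projection onto the fixed vectors of $C$. Put
$E:=(\id\ot h)\circ\Delta$. This map is positive and $E(e_1)=e_1$. It preserves $\cA$, because
$\Delta(x)(1\ot e_1)\in\cA\odot\cA$ for $x\in\cA$.

We claim that $E(\cA)\subseteq\cD$. Let $u_{\xi,\eta}\in\cA$. Then $E(u_{\xi,\eta})=u_{\xi,\zeta}$
for a vector $\zeta$ with $C\zeta=\zeta$. The operator
$Z:=u(\zeta\ot e_1)-\zeta\ot e_1$ from $\sP_u$ to $\sY\ot\sP_u$ satisfies
\[
Z^*Z=e_1\bigl(2\|\zeta\|^2-u_{\zeta,\zeta}-u_{\zeta,\zeta}^*\bigr)e_1,\qquad\omega(Z^*Z)=0,
\]
so $Z=0$. Applying $\Delta$ gives $u_{12}u_{13}(\zeta\ot\Delta(e_1))=\zeta\ot\Delta(e_1)$. We
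multiply by $u_{12}^*$ and take a coefficient to get
\[
(1\ot u_{\xi,\zeta})\Delta(e_1)=(u_{\zeta,\xi}^*\ot1)\Delta(e_1).
\]
Now $\Delta(e_1)(e_n\ot1)\in\cB(\CC^n)\ot\cB(\CC^n)$ is the projection onto the invariant vector of
$\pi_n\ot\pi_n$, and slicing its first leg produces all of $\cB(\CC^n)$. Multiplying the last
identity on the right by $e_n\ot1$ and slicing, we find that $u_{\xi,\zeta}e_n\in\cD$ for every $n$.
As $u_{\xi,\zeta}\in\cA$ has a local unit in $\cD$, the claim follows.

The functional $\varphi:=\varphi_\cD\circ E$ is positive, and $\varphi(e_1)=1$. By coassociativity,
$(\id\ot E)((y\ot1)\Delta(x))=(y\ot1)\Delta(E(x))$. So the invariance of $\varphi$ follows from that
of $\varphi_\cD$.
\end{proof}

\subsection{The counterexample}
We use the following theorem of Van Daele and Kustermans \cite{VD98,KVD}; see also \cite{KV}. Let
$(\cA,\Delta)$ be a multiplier Hopf $*$-algebra with a functional $\varphi$ as in Lemma
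\ref{lem:haar}. Then the GNS map $\Lambda$ of $\varphi$ is injective, $\cA$ acts on the GNS space by
bounded operators, and the von Neumann algebra it generates is $L^\infty(\QF)$ for a locally compact
quantum group $\QF$. The GNS space is $L^2(\QF)$, and the multiplicative unitary
$W\in L^\infty(\QF)\mathbin{\ol\ot}L^\infty(\hh\QF)$ is given by
\[
W^*(\Lambda(x)\ot\Lambda(y))=(\Lambda\ot\Lambda)(\Delta(y)(x\ot1)).
\]
Recall that the coproduct of $\hh\QF$ is the flip of $x\mapsto W(x\ot1)W^*$. We take this $\QF$ for
our algebra $\cA$. Since $\cA$ has countable dimension, $\hh\QF$ is second countable.

\begin{thm}\label{thm:counter}
The locally compact quantum group $\hh\QF$ has a two-dimensional unitary representation that is not
admissible.
\end{thm}

\begin{proof}
Let $\sigma:\cA\to\cB(\CC^2)$ be the $*$-representation given by the connection of Proposition
\ref{prop:conn}. We use Sweedler's notation; the sums below are finite because $\sigma(e_2)=1$.
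Define $U$ on $\CC^2\ot L^2(\QF)$ by
\[
U(\xi\ot\Lambda(y)):=\sum\sigma(y_{(1)})\xi\ot\Lambda(y_{(2)}).
\]
It is isometric by the invariance of $\varphi$, and it is unitary, with
\[
U^*(\xi\ot\Lambda(y))=\sum\sigma(S^{-1}(y_{(1)}))\xi\ot\Lambda(y_{(2)}).
\]
Both $U_{12}W_{23}^*$ and $W_{23}^*U_{13}U_{12}$ map $\xi\ot\Lambda(x)\ot\Lambda(y)$ to
\[
\sum\sigma(y_{(1)}x_{(1)})\xi\ot\Lambda(y_{(2)}x_{(2)})\ot\Lambda(y_{(3)}).
\]
Hence $W_{23}U_{12}W_{23}^*=U_{13}U_{12}$. Solving for $U_{13}$ shows that the entries
$U_{\alpha\beta}$ lie in $L^\infty(\hh\QF)$. The same identity then says that
$\hh\Delta(U_{\alpha\beta})=\sum_\gamma U_{\alpha\gamma}\ot U_{\gamma\beta}$. So
$(U_{\alpha\beta})$ is a two-dimensional unitary representation of $\hh\QF$.

Suppose that it is admissible. By Subsection \ref{sub:wm}, the matrix $(U_{\alpha\beta}^*)$ is
conjugate to a unitary by a scalar matrix. So there is a positive invertible $2\times2$ matrix $B$
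with
\[
\sum_{\alpha,\gamma}U_{\alpha\beta}\,B_{\gamma\alpha}\,U_{\gamma\delta}^*=B_{\delta\beta}1
\qquad(\beta,\delta=1,2).
\]
Apply both sides to $\Lambda(y)$, use the injectivity of $\Lambda$, and then apply the counit. The
result is
\begin{equation}\label{eq:B}
\sum\sigma(S^{-1}(y_{(1)}))\,B\,\sigma(y_{(2)})=\epsilon(y)B\qquad(y\in\cA).
\end{equation}
For $y\in\cD$ this says that $\pi_2(g)^{-1}B\pi_2(g)=B$ for all $g\in K$, so $B$ is a non-zero
scalar. For $y=v_{jk}$, by Lemma \ref{lem:hopf}, equation \eqref{eq:B} now reads
\[
\sum_mF_m\,\sigma(v_{mj})^*\sigma(v_{mk})=F_j\delta_{jk}1.
\]
In other words, the unitary of Proposition \ref{prop:conn} commutes with $F\ot1$. This is a
contradiction.
\end{proof}

\begin{rem}
One-dimensional representations are admissible, so two is the smallest possible dimension, and $U$ is
irreducible. Thus $U$ is weakly mixing in the sense of \cite{DSV} but not in the sense of \cite{BK}.
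By Theorem \ref{thm:main}, the two notions nevertheless give the same characterisation of
Property~(T).
\end{rem}

\end{document}
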